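\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ent}{Ent}

\title[Sharp entropy decay with soft potentials]{Sharp Rates of Convergence in Relative Entropy for the Linear Boltzmann Equation with Soft Potentials}
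\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the relative entropy decays for the homogeneous linear Boltzmann equation with soft potentials, with or without angular cut-off. Up to constants and a stretched exponential remainder, the entropy at time $t$ is bounded above and below by one explicit functional of the tail of the initial datum. This gives necessary and sufficient conditions for algebraic and stretched exponential decay, and the optimal rate $o(t^{-(s-2)/|\gamma|})$ for data in $L^1_s\cap L^p$, for all $s>2$. The proof rests on a weighted entropy--entropy production inequality whose weight is optimal. We also show that the modified logarithmic Sobolev inequality conjectured by Ca\~nizo, Einav and Lods in the non cut-off case fails for every soft potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

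This paper studies the relaxation of test particles in a Maxwellian bath when the collision rate behaves like $|v-v_*|^\gamma$ with $\gamma<0$. Fast particles then collide rarely, and the speed of relaxation depends on the initial datum $f_0$. Our aim is to describe this dependence sharply for the relative entropy.

The closest earlier work is that of Ca\~nizo, Einav and Lods \cite{CEL}. Their main result \cite[Theorem 1.4]{CEL} assumes a bounded angular kernel and $f_0\in L^1_s\cap L^p$, where $p>1$ and $s$ exceeds a threshold $s_{p,d,\gamma}>2+|\gamma|$. It states that
\begin{equation}\label{eq:CEL}
H(f(t)|\M)\le C(1+t)^{-\eta}\qquad\text{for every }\eta<\frac{s-2}{|\gamma|}-1 .
\end{equation}
To our knowledge this is still the best algebraic rate in relative entropy for this equation. They also obtain the rate $\exp(-ct^{2/(2+|\gamma|)})$ for data with Gaussian tails, which is Caflisch's rate for the linearised equation \cite{Caf}. For non cut-off kernels with a singularity of order $\nu>|\gamma|$, they prove a spectral gap by the method of \cite{MS}, and conjecture that the entropy production dominates a multiple of the entropy \cite[Conjecture 1]{CEL}. An inequality of that kind holds for Maxwellian and hard potentials \cite{BCL}.

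Other results concern different distances or different equations. Algebraic rates in $L^1$ were obtained in \cite{LMK}, and subgeometric Harris theorems \cite{DFG,CM} are a general tool for rates in weighted $L^1$ norms. For the non-linear equation, lower bounds in terms of the initial tails appear in \cite{CCL}, and sharp rates near equilibrium without cut-off in \cite{CHJ}. A weighted entropy--entropy production inequality for the Landau operator was proved in \cite{CDH}.

\subsection{The linear Boltzmann operator}
Let $d\ge2$, $\gamma\in(-d,0)$ and $a=|\gamma|$. We write $\M_{z,\tau}$ for the Maxwellian of unit mass, mean $z$ and temperature $\tau$, and set $\M_\tau=\M_{0,\tau}$, $\M=\M_1$, $\M_*=\M(v_*)$. The equation is
\begin{equation}\label{eq:BE}
\partial_tf=Lf:=\int_{\R^d\times\sph}B\,\big(f(v')\M(v_*')-f(v)\M_*\big)\dd v_*\dd\sigma,\qquad f(0)=f_0,
\end{equation}
where $f_0$ is a probability density, $u=v-v_*$, and
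\[
v'=\frac{v+v_*}2+\frac{|u|}2\sigma,\quad v_*'=\frac{v+v_*}2-\frac{|u|}2\sigma,\quad B=|u|^\gamma b(\cos\theta),\quad \cos\theta=\frac{u}{|u|}\cdot\sigma .
\]
Here $\theta\in[0,\pi]$ and $b\ge0$ is measurable. We put
\[
\xi=\sin^2(\theta/2),\qquad \mu_b=\int_{\sph}b\,\xi\dd\sigma ,
\]
and consider two classes of angular kernels.
\begin{itemize}
\item[\textbf{(C)}] \emph{Cut-off:} $0<\int_{\sph}b\dd\sigma<\infty$. In this case we set $\nu=0$.
\item[\textbf{(NC)}] \emph{Non cut-off:} $c_0\theta^{-(d-1)-\nu}\le b(\cos\theta)\le c_1\theta^{-(d-1)-\nu}$, with $\nu\in(0,2)$ and $c_0,c_1>0$.
\end{itemize}
In (C), $b$ need not be even, bounded, or bounded below.

Under (C) we have $L(\M h)=\M\Lin h$, where
\[
\Lin h(v)=\int_{\R^d\times\sph}B\M_*\,(h(v')-h(v))\dd v_*\dd\sigma .
\]
This operator is bounded on each $L^p(\M)$ and symmetric in $L^2(\M)$. The semigroup $P_t=e^{t\Lin}$ is given by Markov kernels, and $f(t)=U(t)f_0:=\M P_t(f_0/\M)$.

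Under (NC), let $U_n$ be the semigroup associated with $b_n=b\one_{\theta\ge1/n}$. The corresponding Dirichlet forms increase with $n$, and their limit is finite on Lipschitz functions. By the monotone convergence theorem for forms \cite{Sim}, $U_n(t)$ converges strongly in $L^2(\M^{-1})$. Being a sequence of $L^1$ contractions, it also converges strongly in $L^1$. The limit $U(t)$ is a stochastic semigroup fixing $\M$, and by the solution of \eqref{eq:BE} we mean $f(t)=U(t)f_0$.

\subsection{Known properties of the entropy}
Let $\Phi(x)=x\log x-x+1$ and $\Psi(x,y)=(x-y)\log(x/y)$. With $h=f/\M$, the relative entropy and the entropy production are
\[
H(f|\M)=\int\Phi(h)\M\dd v,\qquad \D(f)=\frac12\int B\M\M_*\Psi(h(v),h(v'))\dd v\dd v_*\dd\sigma .
\]
For a finite measure $\mu$, and $h\ge0$ with $\mu$-average $\bar h$, let
\begin{equation}\label{eq:Ent}
\Ent_\mu(h)=\int h\log(h/\bar h)\dd\mu=\inf_{c>0}\int c\,\Phi(h/c)\dd\mu .
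\end{equation}
This is non-decreasing in $\mu$. As a function of $h$ it is convex, $1$-homogeneous and lower semicontinuous in $L^1(\mu)$, hence subadditive. We abbreviate $\Ent=\Ent_\M$, and write $\Ent_r$ when $\mu=\one_{\B_r}\M$, where $\B_r=\{|v|\le r\}$.

We use two published inequalities. The first is due to Bisi, Ca\~nizo and Lods.

\begin{thm}[{\cite[Theorem 2.1]{BCL}}]\label{thm:BCL}
If $b$ is integrable, then for all $z\in\R^d$, $\tau>0$ and $0\le h\in L^1(\M_{z,\tau})$,
\[
\frac12\int b\,\M_{z,\tau}(v)\M_{z,\tau}(v_*)\Psi(h(v),h(v'))\dd v\dd v_*\dd\sigma\ge\mu_b\Ent_{\M_{z,\tau}}(h).
\]
\end{thm}

In \cite{BCL} collisions are written as $v'=v-(u\cdot n)n$. Since $(u\cdot n)^2/|u|^2=\xi$, their constant $\gamma_b$ is our $\mu_b$.

The second is the decay of entropy along the Ornstein--Uhlenbeck semigroup, a form of Gross's logarithmic Sobolev inequality \cite[Theorem 5.2.1 and Proposition 5.5.1]{BGL}. After rescaling it reads
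\begin{equation}\label{eq:Gross}
\Ent_{\M_{\tau_1}}(h*\M_{\tau_2})\le\frac{\tau_1}{\tau_1+\tau_2}\Ent_{\M_{\tau_1+\tau_2}}(h).
\end{equation}
We also use the standard estimate (see \cite[Lemma 2.1]{CEL}), with $\avg v=\sqrt{1+|v|^2}$,
\begin{equation}\label{eq:Sigma}
\Sigma(v):=\int|v-v_*|^\gamma\M_*\dd v_*\asymp\avg v^\gamma .
\end{equation}
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d,\gamma,b$.

\subsection{Main results}
Define
\[
\alpha=\frac2{2-\nu},\qquad\beta=\frac2{2+(a-\nu)_+},\qquad E[f]=f\,(\avg v^2+\log^+f),
\]
and
\[
E_0=\begin{cases}E[f_0]&\text{under (C)},\\ \avg v^2f_0&\text{under (NC)},\end{cases}
\qquad
\T(t)=\int_{\R^d}\exp\big(-(t\avg v^\gamma)^\alpha\big)E_0(v)\dd v .
\]

\begin{thm}\label{thm:main}
Assume (C) or (NC). There is $C\ge1$, depending only on $d,\gamma,b$, such that for every probability density $f_0$ with $E_0\in L^1$ and every $t\ge2$,
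\begin{equation}\label{eq:main}
\frac1C\,\T(Ct)-C\|E_0\|_1e^{-t^\beta/C}\ \le\ H(f(t)|\M)\ \le\ C\,\T(t/C)+C\|E_0\|_1e^{-t^\beta/C}.
\end{equation}
If $E_0\notin L^1$, then $H(f(t)|\M)=\infty$ for all $t\ge0$.
\end{thm}

The theorem therefore covers every solution whose relative entropy is ever finite. We do not identify the best constants, and the lower bound gives no information below the level of the remainder. Above that level, the decay is characterised by the tail
\[
\Theta(R)=\int_{\avg v>R}E_0\dd v .
\]

\begin{cor}\label{cor:rates}
Assume (C) or (NC), and $E_0\in L^1$. The following hold as $t,R\to\infty$.
\begin{enumerate}[(i)]
\item For $\eta>0$, $H(f(t)|\M)=O(t^{-\eta})$ if and only if $\Theta(R)=O(R^{-a\eta})$. The same is true with $o$ in place of $O$. If $\Theta(R)\asymp R^{-a\eta}$, then $H(f(t)|\M)\asymp t^{-\eta}$.
\item Let $s>2$ and $\avg v^sf_0\in L^1$. Under (C), assume also that $f_0(\log^+f_0)^{s/2}\in L^1$, which holds if $f_0\in L^p$ for some $p>1$. Then
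\[
H(f(t)|\M)=o\big(t^{-(s-2)/|\gamma|}\big).
\]
The exponent cannot be increased, even for smooth bounded data.
\item Let $q\in(0,2]$ be such that $\eta:=\frac{2q}{2a+(2-\nu)q}\le1$. Then $H(f(t)|\M)=O(e^{-\lambda t^\eta})$ for some $\lambda>0$ if and only if $e^{\delta|v|^q}E_0\in L^1$ for some $\delta>0$.
\end{enumerate}
\end{cor}

Part (ii) gains a full power of $t$ over \eqref{eq:CEL} and includes the endpoint. It also removes the threshold on $s$, the boundedness of $b$, and the cut-off. Part (iii) with $q=2$ and $\nu=0$ gives the stretched exponential rate of \cite[Theorem 1.5]{CEL} without pointwise assumptions on $b$. Under (NC) with $\gamma+\nu\ge0$, part (iii) says that the entropy decays exponentially exactly when $e^{\delta|v|^{2|\gamma|/\nu}}f_0\in L^1$ for some $\delta>0$.

Our second result is the functional inequality behind Theorem \ref{thm:main}.

\begin{thm}\label{thm:ineq}
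Let $b\ge0$ be any angular kernel with $0<\mu_b<\infty$.
\begin{enumerate}[(i)]
\item There is $c_{d,\gamma}>0$, depending only on $d$ and $\gamma$, such that for every probability density $f$,
\begin{equation}\label{eq:ineq}
\D(f)\ge c_{d,\gamma}\,\mu_b\Ent_{\avg v^\gamma\M}(f/\M).
\end{equation}
\item For every $\gamma'\in(\gamma,0]$, $\ \D(\M_T)/\Ent_{\avg v^{\gamma'}\M}(\M_T/\M)\to0$ as $T\to\infty$.
\end{enumerate}
In particular, taking $\gamma'=0$, there is no $\lambda>0$ such that $\D(f)\ge\lambda H(f|\M)$ for all $f$. Conjecture 1 of \cite{CEL} is false for all $\gamma\in(-d,0)$ and all $\nu\in(0,2)$.
\end{thm}

As in the counterexamples of \cite{BC} to Cercignani's conjecture, the obstruction comes from large velocities. Grazing collisions are frequent, but a particle of speed $R$ still needs a time of order $R^{a}$ to lose a fixed fraction of its energy.

To prove \eqref{eq:ineq}, we bound $|u|^\gamma$ from below by a sum of Gaussians and reduce each term to Theorem \ref{thm:BCL}. For the evolution we adapt two known devices to the entropy. One is the combination of a Lyapunov function with a local functional inequality, in the spirit of \cite{BCG}. The other is the splitting off of an absorption term supported in a ball, as in \cite{GMM}. The lower bound under cut-off starts from the loss term, as in \cite{CCL} and \cite[Appendix B]{CEL}.

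\subsection{Organization of the paper}
Section \ref{sec:ineq} contains the proof of Theorem \ref{thm:ineq} and a drift estimate. Sections \ref{sec:upper} and \ref{sec:lower} prove Theorem \ref{thm:main} under (C), and Section \ref{sec:nc} completes the proof under (NC). Corollary \ref{cor:rates} is proved in Section \ref{sec:rates}.

\section{The Weighted Entropy Inequality and Technical Estimates}\label{sec:ineq}

\subsection{Proof of the inequality}
By monotone convergence it suffices to prove \eqref{eq:ineq} for integrable $b$. Replacing $h=f/\M$ by $\min(\max(h,1/k),k)$ does not increase $\Psi$. By lower semicontinuity we may thus assume that $h$ is bounded above and below by positive constants. Both sides are $1$-homogeneous, so the mass plays no role. In this subsection constants depend only on $d$ and $\gamma$.

\begin{lem}\label{lem:gauss}
For $R\ge1$,
\[
\frac12\int e^{-|u|^2/R^2}\,b\,\M\M_*\Psi(h(v),h(v'))\dd v\dd v_*\dd\sigma\ge\frac{5^{-d/2}}{3e}\,\mu_b\Ent_R(h).
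\]
\end{lem}

\begin{proof}
Let $\tau=(1+4R^{-2})^{-1}\in[\frac15,1)$ and $T=\frac{1+\tau}2$. Let $Z$ be a random vector with density $\M_{(1-\tau)/2}$. Then
\[
e^{-|u|^2/R^2}\M(v)\M(v_*)=\tau^{d/2}\,\mathbb E\big[\M_{Z,\tau}(v)\M_{Z,\tau}(v_*)\big],
\]
because in the variables $\frac{v+v_*}2$ and $u$ both sides equal $\tau^{d/2}\M_{1/2}(\frac{v+v_*}2)\M_{2\tau}(u)$. By Theorem \ref{thm:BCL}, the left side in the lemma is at least $\tau^{d/2}\mu_b\,\mathbb E\Ent_{\M_{Z,\tau}}(h)$. Since $\mathbb E\M_{Z,\tau}=\M_T$, inequality \eqref{eq:Gross} gives
\[
\mathbb E\Ent_{\M_{Z,\tau}}(h)=\Ent_{\M_T}(h)-\Ent_{\M_{(1-\tau)/2}}(h*\M_\tau)\ge\frac{2\tau}{1+\tau}\Ent_{\M_T}(h)\ge\frac13\Ent_{\M_T}(h).
\]
Finally $T\le1$ and $T^{-1}-1\le2R^{-2}$, so $\M_T\ge e^{-1}\M$ on $\B_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq} (i)]
Put $H_i=\Ent_{2^i}(h)$ for $i\ge0$. Since $\sum_{i\ge0}2^{-ia}e^{-4^{-i}|u|^2}\le C|u|^{-a}$, Lemma \ref{lem:gauss} yields
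\[
\D(f)\ge c\mu_b\sum_{i\ge0}2^{-ia}H_i .
\]
The measure $\mu=\sum_i2^{-ia}\one_{\B_{2^i}}\M$ is comparable to $\avg v^\gamma\M$. It remains to show that $\Ent_\mu(h)\le C\sum_i2^{-ia}H_i$.

Normalise $h$ to have $\mu$-average $1$. Let $w_i=\int_{\B_{2^i}}\M\asymp1$, and let $y_i$ be the $\M$-average of $h$ on $\B_{2^i}$. Then $\sum_i\pi_iy_i=1$ for a probability vector $\pi_i\asymp2^{-ia}$, and
\begin{equation}\label{eq:mix}
\Ent_\mu(h)=\int\Phi(h)\dd\mu=\sum_i2^{-ia}\big(H_i+w_i\Phi(y_i)\big).
\end{equation}
We claim that
\begin{equation}\label{eq:step}
(\sqrt{y_i}-\sqrt{y_{i-1}})^2\le C4^{-i}H_i\qquad(i\ge1).
\end{equation}
By homogeneity we may suppose $y_i=1$ while proving this. Let $p=1-w_{i-1}/w_i$, and let $z$ be the average of $h$ on $\B_{2^i}\setminus\B_{2^{i-1}}$. Then $0\le z\le1/p$ and $1-y_{i-1}=(z-1)/(1/p-1)$. The function $\Phi(z)/(z-1)^2=\int_0^1\frac{1-s}{1+s(z-1)}\dd s$ is decreasing. So Jensen's inequality on the shell gives
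\[
H_i\ge w_i\,p\,\Phi(z)\ge w_i\,p\,\Phi(1/p)\,(1-y_{i-1})^2 .
\]
Now $p\Phi(1/p)=\log(1/p)-1+p$ is positive for each $i$, and it is at least $c4^i$ by the Gaussian decay of $\M$. As $|1-\sqrt y|\le|1-y|$, this proves \eqref{eq:step}.

By Cauchy--Schwarz, $\Delta_i:=(\sqrt{y_i}-\sqrt{y_0})^2\le C\sum_{l\le i}2^{-l}H_l$. Hence
\[
\sum_i(1+i)2^{-ia}\Delta_i\le C\sum_l(1+l)2^{-l}2^{-la}H_l\le C\sum_l2^{-la}H_l .
\]
The convexity of $y\mapsto(\sqrt y-\sqrt{y_0})^2$ gives $(1-\sqrt{y_0})^2\le\sum_i\pi_i\Delta_i$. Finally, $\Phi(y)\le C(1+\log^+y)(\sqrt y-1)^2$ and $y_i\le1/\pi_i\le C2^{ia}$, so
\[
\Phi(y_i)\le C(1+i)\big(\Delta_i+(1-\sqrt{y_0})^2\big).
\]
Inserting these bounds in \eqref{eq:mix} completes the proof.
\end{proof}

\begin{cor}\label{cor:local}
For a probability density $f$, with $G=\M\Phi(f/\M)$, and for $r\ge1$,
\[
H(f|\M)\le C\mu_b^{-1}r^a\,\D(f)+C\int_{|v|>r}G\dd v .
\]
\end{cor}

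\begin{proof}
Let $w=\int_{\B_r}\M$ and let $y$ be the average of $h$ on $\B_r$. Then $\int_{\B_r}G=\Ent_r(h)+w\Phi(y)$, and $\Ent_r(h)\le C\mu_b^{-1}r^a\D(f)$ by \eqref{eq:ineq}. Recall that $(\sqrt x-1)^2\le\Phi(x)\le(x-1)^2$. Since $f$ has unit mass,
\[
w^2\Phi(y)\le\Big(\int_{|v|>r}(h-1)\M\Big)^2\le\int(\sqrt h+1)^2\M\int_{|v|>r}(\sqrt h-1)^2\M\le4\int_{|v|>r}G .\qedhere
\]
\end{proof}

\subsection{Optimality of the weight}
Write $\sigma=\cos\theta\,u/|u|+\sin\theta\,\zeta$, where $\zeta\perp u$ is a unit vector. Expanding the square gives
\begin{equation}\label{eq:energy}
|v'|^2=(1-\xi)|v|^2+\xi|v_*|^2+W,\qquad W=\sin\theta\,|u|\,v_*\cdot\zeta .
\end{equation}
The term $W$ is odd in $\zeta$. Since $|u||v_*\cdot\zeta|\le|u\wedge v_*|=|v\wedge v_*|$, we have $|W|\le2\sqrt\xi\,|v||v_*|$.

\begin{proof}[Proof of Theorem \ref{thm:ineq} (ii)]
For $h=\M_T/\M$ with $T\ge2$, we have $\log h=\frac12(1-\frac1T)|v|^2-\frac d2\log T$. If $b$ is integrable, \eqref{eq:energy} and \eqref{eq:Sigma} give
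\[
\D(\M_T)=-\int\M_T\,\Lin\log h=\frac{\mu_b}2\Big(1-\frac1T\Big)\iint|u|^\gamma\M_T\M_*\,(|v|^2-|v_*|^2)\le C_{d,\gamma}\,\mu_b\,T^{1+\gamma/2}.
\]
The bound extends to general $b$ by monotone convergence. On the other hand, let $y=\int\avg v^{\gamma'}\M_T\le\min(1,CT^{\gamma'/2})$ and $Z=\int\avg v^{\gamma'}\M$. Then
\[
\Ent_{\avg v^{\gamma'}\M}(h)=\int\avg v^{\gamma'}\M_T\log h-y\log\frac yZ\ge cT^{1+\gamma'/2}-CT^{\gamma'/2}\log T ,
\]
with constants that may depend on $\gamma'$. So the ratio is $O(T^{(\gamma-\gamma')/2})$.
\end{proof}

\subsection{Exponential moments}\label{sec:drift}
From here to the end of Section \ref{sec:upper}, the angular kernel is integrable. It either satisfies (C), or is one of the truncations $b_n$ of a kernel satisfying (NC). \emph{Constants do not depend on $n$.} Let
\[
\psi(\lambda)=\int_{\sph}b\,(1-e^{-\lambda\xi})\dd\sigma .
\]
This function is increasing and concave, so $\psi(\vartheta\lambda)\ge\min(1,\vartheta)\psi(\lambda)$. When we estimate the solution up to a time $t\ge1$, we take $n\ge t$. Then
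\begin{equation}\label{eq:psi}
c\le\mu_b\le C,\qquad\psi(\lambda)\ge c\lambda^{\nu/2}\quad\text{for }1\le\lambda\le t .
\end{equation}
Under (C) this is immediate. Under (NC), integrate over $\lambda^{-1/2}\le\theta\le2\lambda^{-1/2}$.

\begin{lem}\label{lem:drift}
There are $\kappa_0\in(0,\frac18]$ and $r_0\ge2$ with the following property. Let $\phi\in C^1([0,\infty))$ be concave with $0\le\phi'\le\kappa_0$, and let $m(v)=e^{\phi(|v|^2)}$. Then
\[
\Lin m\le-c\avg v^\gamma\,\psi\big(|v|^2\phi'(|v|^2)\big)\,m\quad\text{if }|v|>r_0,\qquad\Lin m\le Cm\quad\text{if }|v|\le r_0 .
\]
\end{lem}

\begin{proof}
Fix $v$ and let $\kappa=\phi'(|v|^2)$. By concavity, $m(v')\le m(v)e^{\kappa(|v'|^2-|v|^2)}$. By \eqref{eq:energy}, the average of this exponential over $\zeta$ is at most
\[
e^{-\kappa\xi|v|^2}\,e^{\kappa\xi|v_*|^2}\cosh\big(2\kappa\sqrt\xi\,|v||v_*|\big).
\]
Consider the probability measure $\pi_v=\Sigma(v)^{-1}|u|^\gamma\M_*\dd v_*$. By \eqref{eq:Sigma} and its rescaled version, $\int e^{|v_*|^2/4}\dd\pi_v\le C_0$, with $C_0\ge1$ independent of $v$. Jensen's inequality gives $\int e^{2\kappa\xi|v_*|^2}\dd\pi_v\le C_0^{8\kappa\xi}$. Also $\int|v_*|^{2k}\dd\pi_v\le C_04^kk!$ and $(2k)!\ge(k!)^2$, whence
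\[
\int\cosh(\lambda|v_*|)\dd\pi_v\le e^{4C_0\lambda^2}.
\]
We now use Cauchy--Schwarz and $\cosh^2x\le\cosh2x$. With $\kappa_0=1/(64C_0)$, the average of $m(v')/m(v)$ over $\zeta$ and $\pi_v$ is at most
\[
\exp\big(-\kappa\xi|v|^2+4\kappa\xi\log C_0+32C_0\kappa^2\xi|v|^2\big)\le\exp\big(\kappa\xi\,(4\log C_0-\tfrac12|v|^2)\big).
\]
Let $r_0^2=\max(4,16\log C_0)$. The right side is at most $e^{-\kappa\xi|v|^2/4}$ if $|v|>r_0$, and at most $1+C\xi$ for all $v$. Subtract $1$ and integrate against $\Sigma(v)\,b\dd\sigma$.
\end{proof}

Set $m_0(v)=e^{\kappa_0|v|^2}$. Since $|v'|^2\le|v|^2+|v_*|^2$, the operator $\Lin$ is bounded on the space of functions that are $O(m_0)$. This justifies differentiating $P_t$ on such functions. The lemma gives $\Lin m_0\le C$, and so
\begin{equation}\label{eq:moment}
P_tm_0\le m_0+Ct\qquad(t\ge0).
\end{equation}
This bound holds for every $n$.

\section{Upper Bound on the Rate of Convergence}\label{sec:upper}

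We use the rate function
\[
\omega(t,v)=\min\big\{(t\avg v^\gamma)^\alpha,\ t^\beta\big\}.
\]
It increases with $t$ and decreases with $|v|$. Since $\beta\le1\le\alpha$ and $\alpha(1-a\beta/2)\ge\beta$, we have
\begin{equation}\label{eq:omega}
\omega(\delta t,v)\ge\delta^\alpha\omega(t,v)\ \text{ for }\delta\le1,\qquad(t\avg v^\gamma)^\alpha\ge t^\beta\ \text{ whenever }\avg v^2\le t^\beta .
\end{equation}
We first treat data supported in $\B_{r_0}$, and then estimate the time needed to reach that ball.

\begin{lem}\label{lem:core}
If $0\le g\in L^1(\M)$ vanishes outside $\B_{r_0}$, then $\Ent(P_tg)\le Ce^{-ct^\beta}\Ent(g)$.
\end{lem}

\begin{proof}
For $t\le1$ this follows from the monotonicity of the entropy. Fix $t\ge1$. We first show that, for any probability density $f_0=\M h_0$,
\begin{equation}\label{eq:core}
H(f(t)|\M)\le Ce^{-ct^\beta}\int m_0\,\Phi(h_0)\M .
\end{equation}
We may assume that $h_0$ is bounded above and below by positive constants. The general case follows by truncating and normalising $h_0$, with dominated convergence on the right and lower semicontinuity on the left.

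Write $h=P_sh_0$, $G=\M\Phi(h)$ and $H=\int G$, so that $H'=-\D$. For $m\in\{m_0,m_0^{1/2}\}$, let $Y_m(s)=\int mG$. By convexity, $\partial_s\Phi(h)\le\Lin\Phi(h)$. Lemma \ref{lem:drift} therefore gives
\[
Y_m'\le\int G\,\Lin m\le-\int\lambda\,mG+C_1H,\qquad\lambda(v)=c\avg v^\gamma\psi(\avg v^2).
\]
By Corollary \ref{cor:local}, $C_1H\le C_2r^a\D+C_2\int_{|v|>r}G$, with $C_2$ independent of $r\ge1$. Since $\lambda\ge c\avg v^\gamma$, we can fix $r$ so that $\lambda m\ge2C_2$ for $|v|>r$. Then $\mathcal Y_m=Y_m+C_2r^aH$ satisfies
\[
Y_m\le\mathcal Y_m\le CY_m,\qquad\mathcal Y_m'\le-\frac12\int\lambda\,mG .
\]
In particular $Y_{m_0}(s)\le CY_{m_0}(0)$ for all $s$.

Now take $m=m_0^{1/2}$. Where $\avg v^2\le t^\beta$, \eqref{eq:psi} gives $\lambda\ge c\avg v^{\nu-a}\ge ct^{\beta-1}$. Elsewhere, $m\le Ce^{-\kappa_0t^\beta/2}m_0$. Hence, for $0\le s\le t$,
\[
\mathcal Y_m'(s)\le-ct^{\beta-1}\Big(\mathcal Y_m(s)-Ce^{-\kappa_0t^\beta/2}\,Y_{m_0}(0)\Big).
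\]
Gronwall's lemma and $H\le\mathcal Y_m$ give \eqref{eq:core}.

To conclude, normalise $\int g\M=1$. Outside $\B_{r_0}$ we have $\Phi(g)=1$. Thus $\Ent(g)\ge c$, and $\int m_0\Phi(g)\M\le C\Ent(g)+C\le C\Ent(g)$.
\end{proof}

For $\Lambda>0$, let $S_t=\exp\big(t(\Lin-\Lambda\one_{\B_{r_0}})\big)$. This is a symmetric sub-Markov semigroup.

\begin{lem}\label{lem:survival}
There is $\Lambda$, depending only on $d,\gamma,b$, such that $S_t1(v)\le Ce^{-c\,\omega(t,v)}$ for all $t\ge0$ and $v\in\R^d$.
\end{lem}

\begin{proof}
Fix $t$ and $v$, and put $j=\omega(\delta t,v)$, where $\delta\in(0,1]$ is chosen below. By \eqref{eq:omega}, it suffices to prove that $S_t1(v)\le e^{-\kappa_0j}$ when $j\ge1$. Let $R^2=\max(\avg v^2,j)$. The definition of $\omega$ gives
\begin{equation}\label{eq:j}
j^{1+(a-\nu)_+/2}\le\delta t,\qquad j^{1-\nu/2}R^a\le\delta t .
\end{equation}
When $R^2=j$, the second inequality follows from the first.

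Let $\ell=\min(1,a/2)$, and define $m(x)=e^{\phi(|x|^2)}$ by
\[
\phi(0)=0,\qquad\phi'(z)=\kappa_0\min\Big\{1,\ \frac jz\Big(\frac z{R^2}\Big)^\ell\Big\}.
\]
The function $\phi$ is concave. As $j\le R^2$, the minimum equals its second argument for $z\ge R^2$. Consequently
\begin{equation}\label{eq:phi}
\phi(R^2)\le\kappa_0j/\ell,\qquad\phi(4R^2)-\phi(R^2)\ge\kappa_0j .
\end{equation}

Let $r_0<|x|\le2R$ and $z=|x|^2$. Lemma \ref{lem:drift} gives
\[
\Lin m(x)\le-cz^{-a/2}\,\psi\big(\min\{z,\,j(z/R^2)^\ell\}\big)\,m(x).
\]
If the minimum is $z$, then $4\le z\le4j$. By \eqref{eq:psi},
\[
z^{-a/2}\psi(z)\ge z^{-a/2}\psi(z/4)\ge cz^{(\nu-a)/2}\ge cj^{-(a-\nu)_+/2}.
\]
Otherwise we use $\ell\le a/2$ and $z\le4R^2$ to get
\[
z^{-a/2}\psi\big(j(z/R^2)^\ell\big)\ge z^{-a/2}\min\{1,(z/R^2)^\ell\}\,\psi(j)\ge cR^{-a}j^{\nu/2}.
\]
In both cases \eqref{eq:j} shows that $\Lin m(x)\le-\lambda m(x)$, where $\lambda=c_*j/(\delta t)\le c_*$ and $c_*$ is independent of $\delta,t,v$. Since $\Lin m\le Cm$ on $\B_{r_0}$, the choice $\Lambda=C+c_*$ gives
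\[
(\Lin-\Lambda\one_{\B_{r_0}})m\le-\lambda m\qquad\text{on }\B_{2R}.
\]

Let $N=e^{\phi(4R^2)}$ and $w(s,x)=\min\{e^{\lambda s}m(x),N\}$. With $\partial_s$ denoting the right derivative, we claim that $(\partial_s+\Lin-\Lambda\one_{\B_{r_0}})w\le0$. If $w(s,x)<N$, then $|x|<2R$ and $\Lin w(s,x)\le e^{\lambda s}\Lin m(x)$, so the previous display applies. If $w(s,x)=N$, then $\partial_sw=0$, and $\Lin w(s,x)\le0$ because $x$ is a maximum point. This proves the claim.

It follows that $s\mapsto S_s[w(s,\cdot)](v)$ is non-increasing. Since $m\ge1$ and $|v|\le R$,
\[
\min\{e^{\lambda t},N\}\,S_t1(v)\le m(v)\le e^{\phi(R^2)}.
\]
Here $\lambda t=c_*j/\delta$. Choose $\delta$ with $c_*/\delta\ge\kappa_0(1+1/\ell)$ and apply \eqref{eq:phi}.
\end{proof}

\begin{propo}\label{prop:upper}
Under (C) or (NC), for every probability density $f_0$ and every $t\ge1$,
\[
H(f(t)|\M)\le C\int e^{-c\,\omega(t,v)}E[f_0]\dd v .
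\]
\end{propo}

\begin{proof}
By lower semicontinuity, under (NC) it suffices to treat $b_n$ with $n\ge t$. Let $h_0=f_0/\M$. Duhamel's formula reads
\[
P_th_0=S_th_0+\Lambda\int_0^tP_{t-s}\big(\one_{\B_{r_0}}S_sh_0\big)\dd s .
\]
Subadditivity and Lemma \ref{lem:core} give
\begin{equation}\label{eq:duh}
H(f(t)|\M)\le\Ent(S_th_0)+C\int_0^te^{-c(t-s)^\beta}\Ent\big(\one_{\B_{r_0}}S_sh_0\big)\dd s .
\end{equation}

Let $0\le g\le S_sh_0$ and $\Xi(x)=x\log^+x$. Taking the constant $e^{-s^\beta}$ in the infimum \eqref{eq:Ent}, we get
\[
\Ent(g)\le\int\big(\Xi(S_sh_0)+s^\beta S_sh_0\big)\M+e^{-s^\beta}.
\]
As $\Xi$ is convex and $\Xi(0)=0$, we have $\Xi(S_sh_0)\le S_s\Xi(h_0)$. The symmetry of $S_s$ and Lemma \ref{lem:survival} then yield
\[
\Ent(g)\le C\int e^{-c\,\omega(s,v)}f_0\,(\log^+h_0+s^\beta)\dd v+e^{-s^\beta}.
\]
Now $f_0\log^+h_0\le CE[f_0]$ and $\int E[f_0]\ge1$. By \eqref{eq:omega}, either $s^\beta\le\avg v^2$ or $\omega(s,v)=s^\beta$. In both cases $s^\beta e^{-c\omega}\le C\avg v^2e^{-c\omega/2}$. After decreasing $c$, we obtain
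\[
\Ent(g)\le CF(s),\qquad F(s):=\int e^{-c\,\omega(s,v)}E[f_0]\dd v .
\]
The function $F$ is non-increasing. Splitting the integral in \eqref{eq:duh} at $t/2$ gives
\[
H(f(t)|\M)\le CF(t/2)+Ct\,e^{-c(t/2)^\beta}F(0).
\]
The result follows from \eqref{eq:omega} and $\omega(t,v)\le t^\beta$.
\end{proof}

Since $e^{-c\omega}\le e^{-c(t\avg v^\gamma)^\alpha}+e^{-ct^\beta}$, this proves the upper bound in \eqref{eq:main} under (C).

\section{Lower Bound on the Rate of Convergence}\label{sec:lower}

Let $f=\M h$ and $G=\M\Phi(h)$. Young's inequality $hy\le\Phi(h)+e^y$, with $y=\avg v^2/4$, gives $\avg v^2f\le4G+Ce^{-|v|^2/4}$. Also $f\log^+f\le f\log^+h\le G+f$. Therefore
\begin{equation}\label{eq:young}
\int_{|v|\ge\rho}E[f]\dd v\le9H(f|\M)+Ce^{-\rho^2/8}\qquad(\rho\ge0).
\end{equation}
For $t\ge2$, let
\[
\Omega_t=\{v:\ (t\avg v^\gamma)^\alpha<t^\beta\}.
\]
By \eqref{eq:omega}, on $\Omega_t$ we have $\avg v^2>t^\beta\ge2^\beta$. Hence $|v|\asymp\avg v$ and $|v|^2\ge ct^\beta$ there.

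\begin{propo}\label{prop:lower}
Under (C) or (NC), for every probability density $f_0$ and every $t\ge2$,
\[
H(f(t)|\M)\ge c\int_{\Omega_t}e^{-C(t\avg v^\gamma)^\alpha}E_0\dd v-Ce^{-ct^\beta}.
\]
\end{propo}

\begin{proof}[Proof under (C)]
Here $\alpha=1$. Dropping the gain term gives $f(t)\ge e^{-x}f_0$, with $x=C_1t\avg v^\gamma$. On $\Omega_t$ we have $x\le C_1\avg v^2$, so
\[
e^{-x}E[f_0]\le f(t)\big(\avg v^2+x+\log^+f(t)\big)\le CE[f(t)].
\]
Integrate over $\Omega_t$ and use \eqref{eq:young} with $\rho^2=ct^\beta$.
\end{proof}

We may take $C\ge1$ in the exponent. The complement of $\Omega_t$ then contributes at most $\|E_0\|_1e^{-t^\beta}$ to the integral over $\R^d$. As $\|E_0\|_1\ge1$, Proposition \ref{prop:lower} implies the lower bound in \eqref{eq:main}.

If (C) holds and $E_0\notin L^1$, then $f(t)\ge e^{-Ct}f_0$ shows that $E[f(t)]\notin L^1$. So $H(f(t)|\M)=\infty$ by \eqref{eq:young}. This completes the proof of Theorem \ref{thm:main} under (C).

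\section{The Non Cut-off Case}\label{sec:nc}

In this section we assume (NC). It remains to remove the term $f_0\log^+f_0$ from Proposition \ref{prop:upper}, and to prove Proposition \ref{prop:lower}.

\subsection{Regularisation of the entropy}

\begin{lem}\label{lem:smooth}
Let $f_0$ be a probability density supported in $\B_R$, with $R\ge1$, and let $g=U(1)f_0$. Then
\[
\int_{|v|>\rho}g\le Ce^{-c\rho^2}\quad\text{for }\rho^2\ge2R^2,\qquad\int g\,(\avg v^2+\log^+g)^2\le CR^4 .
\]
\end{lem}

\begin{proof}
Let $\rho^2\ge2R^2$. By \eqref{eq:moment},
\begin{equation}\label{eq:tail}
\int m_0\,U_n(s)f_0\le Ce^{\kappa_0\rho^2/2}\qquad(0\le s\le1).
\end{equation}
This gives the first assertion.

Define $\epsilon\le1$ by $\epsilon^{-\nu}=\rho^{a+2}$, and take $n\ge1/\epsilon$. Let $K$ be the gain operator of the kernel
\[
B^\epsilon=B\,\one_{|u|\ge1}\one_{\theta\ge\epsilon}\le C\epsilon^{-(d-1)-\nu}.
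\]
Its collision frequency satisfies $\Sigma^\epsilon(v)\ge c\epsilon^{-\nu}\avg v^\gamma$. Carleman's representation (see \cite[Appendix A]{CEL}) reads
\[
Kf(v)=2^{d-1}\int_{\R^d}\frac{f(v')}{|v-v'|}\int_{v+(v-v')^\perp}B^\epsilon\,|v'-v_*'|^{2-d}\,\M(v_*')\dd v_*'\dd v' .
\]
Where $B^\epsilon\ne0$, we have $|v'-v_*'|=|u|\ge1$ and $|v-v'|=|u|\sin(\theta/2)\ge\epsilon/\pi$. The integral of $\M$ over any hyperplane is at most $1$. Thus, for $f\ge0$,
\begin{equation}\label{eq:K}
\|Kf\|_\infty\le C\epsilon^{-d-\nu}\|f\|_1,\qquad\int m_0Kf\le C\epsilon^{-\nu}\int m_0f .
\end{equation}
The second bound follows from the weak form of $K$ and $|v'|^2\le|v|^2+|v_*|^2$.

Let $L_n$ generate $U_n$, and put $\tilde f(s)=e^{s(L_n-K)}f_0$. Since $K$ is part of the gain term of $L_n$, we have $0\le\tilde f(s)\le U_n(s)f_0$, and
\[
U_n(1)f_0=\tilde f(1)+\int_0^1U_n(1-s)K\tilde f(s)\dd s .
\]
By \eqref{eq:tail}, the mass $y(s)=\int\tilde f(s)$ satisfies
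\[
y'=-\int\Sigma^\epsilon\tilde f\le-c\rho^2\int_{\B_\rho}\tilde f\le-c\rho^2\big(y-Ce^{-\kappa_0\rho^2/2}\big).
\]
So $y(1)\le Ce^{-c\rho^2}$. Recall that $1/\epsilon$ is a power of $\rho$. Then \eqref{eq:tail} and \eqref{eq:K} give
\[
\one_{\B_\rho}K\tilde f(s)\le C_1e^{\rho^2}\M,\qquad\int_{|v|>\rho}K\tilde f(s)\le Ce^{-c\rho^2}.
\]
The semigroup $U_n$ is positive, preserves mass and fixes $\M$. Hence
\[
\int\big(U_n(1)f_0-C_1e^{\rho^2}\M\big)_+\le Ce^{-c\rho^2}.
\]
Letting $n\to\infty$, the same bound holds for $g$. Since $\M\le1$, the set $\{g>2C_1e^{\rho^2}\}$ has probability at most $Ce^{-c\rho^2}$ under $g\dd v$. Thus both $|v|^2$ and $\log^+g$ have exponential tails beyond $CR^2$ under this probability, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:main} under (NC)]
Let $t\ge2$. Suppose first that $f_0$ is supported in a shell $A=\{R/2\le\avg v<R\}$ with $R\ge2$, and let $g=U(1)f_0$. Proposition \ref{prop:upper}, Cauchy--Schwarz and Lemma \ref{lem:smooth} give
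\[
H(f(t)|\M)\le C\int e^{-c\,\omega(t-1,v)}E[g]\le CR^2\Big(\int e^{-2c\,\omega(t-1,v)}g\Big)^{1/2}.
\]
Let $\rho^2=\max(2R^2,t^\beta)$ and $w\in A$. If $|v|\le\rho$, then either $\avg v\le C\avg w$ or $\avg v^2\le2t^\beta$. In both cases \eqref{eq:omega} gives $\omega(t-1,v)\ge c\,\omega(t,w)$. The mass of $g$ outside $\B_\rho$ is at most $Ce^{-c\rho^2}\le Ce^{-c\,\omega(t,w)}$. Hence
\[
H(f(t)|\M)\le C\avg w^2e^{-c\,\omega(t,w)}\qquad\text{for every }w\in A .
\]
A general $f_0$ is a convex combination of densities supported in dyadic shells. By convexity,
\[
H(f(t)|\M)\le C\int e^{-c\,\omega(t,w)}\avg w^2f_0(w)\dd w ,
\]
and we conclude as under (C).
\end{proof}

\subsection{Persistence of large velocities}

\begin{lem}\label{lem:persist}
Let $P_t$ be the semigroup associated with any $b_n$. For $t\ge2$ and $v\in\Omega_t$,
\[
\Pi:=P_t\one_{\{|\cdot|>|v|/2\}}(v)\ge c\exp\big(-C(t\avg v^\gamma)^\alpha\big).
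\]
\end{lem}

\begin{proof}
Let $k=K_0\big(1+(t\avg v^\gamma)^\alpha\big)$, where $K_0\ge1+a$ is a constant chosen below. As $v\in\Omega_t$, we have $k\le2K_0\avg v^2$.

By \eqref{eq:energy} and Jensen's inequality, for a collision with incoming velocity $x$ the average of $|x'|^{2k}$ over $\zeta$ is at least $(1-\xi)^k|x|^{2k}$. Therefore
\[
\Lin|x|^{2k}\ge-\Sigma(x)\,|x|^{2k}\int b\,\min(1,k\xi)\dd\sigma\ge-Ck^{\nu/2}|x|^{2k-a}.
\]
By Jensen's inequality again, $Y(s)=P_s|\cdot|^{2k}(v)$ satisfies $Y'\ge-Ck^{\nu/2}Y^{1-a/(2k)}$. Since $1-\nu/2=1/\alpha$, integration gives
\[
Y(t)^{a/(2k)}\ge|v|^a-Ck^{-1/\alpha}t\ge|v|^a-CK_0^{-1/\alpha}\avg v^a .
\]
We fix $K_0$ so large that this implies $Y(t)\ge(3|v|/4)^{2k}$.

Next we bound a higher moment from above. Since $t\le\avg v^{2/\beta}$, \eqref{eq:moment} gives $P_tm_0(v)\le e^{C\avg v^2}$. Let $\vartheta=k/(2K_0\avg v^2)\le1$. Then $|x|^{4k}\le(2k/(\vartheta\kappa_0))^{2k}m_0(x)^\vartheta$, so
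\[
P_t|\cdot|^{4k}(v)\le(C\avg v^2)^{2k}\,(P_tm_0(v))^\vartheta\le(C|v|)^{4k}.
\]
Cauchy--Schwarz now yields
\[
(3|v|/4)^{2k}\le Y(t)\le(|v|/2)^{2k}+(C|v|)^{2k}\,\Pi^{1/2}.
\]
Hence $\Pi\ge C^{-k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower} under (NC)]
Let $\rho=\frac12\inf_{\Omega_t}|v|$, so that $\rho^2\ge ct^\beta$. By Lemma \ref{lem:persist}, for every $N>0$,
\[
\int_{|x|\ge\rho}\min(|x|^2,N)\,U_n(t)f_0\dd x\ge c\int_{\Omega_t}\min(|v|^2/4,N)\,e^{-C(t\avg v^\gamma)^\alpha}f_0\dd v .
\]
Let $n\to\infty$, then $N\to\infty$, and apply \eqref{eq:young}.
\end{proof}

The lower bound in \eqref{eq:main} follows as in Section \ref{sec:lower}. Finally, suppose that $\avg v^2f_0\notin L^1$. The complement of $\Omega_t$ is bounded, so Proposition \ref{prop:lower} gives $H(f(t)|\M)=\infty$ for $t\ge2$. By monotonicity this holds for all $t\ge0$. The proof of Theorem \ref{thm:main} is complete.

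\section{Algebraic and Stretched-Exponential Rates}\label{sec:rates}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
For all $t,R>0$,
\begin{equation}\label{eq:TTheta}
e^{-(tR^{-a})^\alpha}\,\Theta(R)\le\T(t)=\int_0^\infty\Theta\big((t/x)^{1/a}\big)\,\alpha x^{\alpha-1}e^{-x^\alpha}\dd x ,
\end{equation}
where the identity is Fubini's theorem.

(i) The remainder in \eqref{eq:main} is $o(t^{-\eta})$, so it suffices to prove the statements for $\T$. Taking $R=t^{1/a}$ gives $\Theta(t^{1/a})\le e\,\T(t)$. Conversely, if $R^{a\eta}\Theta(R)$ is bounded, then $t^\eta\Theta((t/x)^{1/a})$ is bounded by a multiple of $x^\eta$. Hence $\T(t)=O(t^{-\eta})$. The statement with $o$ follows by dominated convergence.

(ii) Since $\avg v^{s-2}\log^+f_0\le\avg v^s+(\log^+f_0)^{s/2}$, we have $\avg v^{s-2}E_0\in L^1$. So $\Theta(R)=o(R^{2-s})$, and (i) applies. For optimality, take $f_0$ proportional to $\avg v^{-d-s'}$ with $s'>s$. Then $\Theta(R)\asymp R^{2-s'}$, and (i) gives $H(f(t)|\M)\asymp t^{-(s'-2)/a}$.

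(iii) We have $1/\eta=a/q+1/\alpha$, so $\eta<\alpha$. Also $\eta\le\beta$, because $q\le2$ and $\eta\le1$. By \eqref{eq:main} it again suffices to consider $\T$.

If $e^{\delta|v|^q}E_0\in L^1$, split the integral defining $\T(t)$ at $\avg v=t^{\eta/q}$. Both parts are $O(e^{-\lambda t^\eta})$ for some $\lambda>0$. Conversely, suppose that $\T(t)=O(e^{-\lambda t^\eta})$. Taking $t=\epsilon R^{q/\eta}$ in \eqref{eq:TTheta} gives
\[
\Theta(R)=O\big(\exp((\epsilon^\alpha-\lambda\epsilon^\eta)R^q)\big).
\]
For small $\epsilon$ the coefficient of $R^q$ is negative, so $e^{\delta|v|^q}E_0\in L^1$ for some $\delta>0$.
\end{proof}

\begin{rem}
The exponent $\beta$ is optimal in the class of data with Gaussian tails. Suppose first that $\gamma+\nu\le0$, and take $f_0=\M_T$, so that $\Theta(R)\ge c_Te^{-R^2/T}$. With $R^2=\lambda t^\beta$, \eqref{eq:TTheta} gives
\[
\T(Ct)\ge c_T\exp\big(-(\lambda/T+C^\alpha\lambda^{-a\alpha/2})\,t^\beta\big).
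\]
The constant $C$ in \eqref{eq:main} does not depend on $f_0$. If we choose $\lambda$ large and then $T$ large, this term dominates the remainder. So $-\log H(f(t)|\M)\asymp t^\beta$ as $t\to\infty$.

If $\gamma+\nu>0$, then $\beta=1$. For bounded $f_0/\M\not\equiv1$, the entropy is comparable to $\|f(t)/\M-1\|^2_{L^2(\M)}$. By the spectral theorem, this cannot decay faster than every exponential.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCG} D. Bakry, P. Cattiaux and A. Guillin, Rate of convergence for ergodic continuous Markov processes: Lyapunov versus Poincar\'e, \emph{J. Funct. Anal.} 254 (2008).

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BCL} M. Bisi, J. A. Ca\~nizo and B. Lods, Entropy dissipation estimates for the linear Boltzmann operator, \emph{J. Funct. Anal.} 269 (2015); arXiv:1405.0366.

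\bibitem{BC} A. V. Bobylev and C. Cercignani, On the rate of entropy production for the Boltzmann equation, \emph{J. Stat. Phys.} 94 (1999).

\bibitem{Caf} R. E. Caflisch, The Boltzmann equation with a soft potential. I. Linear, spatially-homogeneous, \emph{Comm. Math. Phys.} 74 (1980).

\bibitem{CEL} J. A. Ca\~nizo, A. Einav and B. Lods, On the rate of convergence to equilibrium for the linear Boltzmann equation with soft potentials, arXiv:1705.01309.

\bibitem{CM} J. A. Ca\~nizo and S. Mischler, Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups, arXiv:2110.09650.

\bibitem{CHJ} C. Cao, L.-B. He and J. Ji, Propagation of moments and sharp convergence rate for inhomogeneous non-cutoff Boltzmann equation with soft potentials, arXiv:2204.01394.

\bibitem{CCL} E. A. Carlen, M. C. Carvalho and X. Lu, On strong convergence to equilibrium for the Boltzmann equation with soft potentials, \emph{J. Stat. Phys.} 135 (2009); arXiv:0808.1064.

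\bibitem{CDH} K. Carrapatoso, L. Desvillettes and L. He, Estimates for the large time behavior of the Landau equation in the Coulomb case, \emph{Arch. Ration. Mech. Anal.} 224 (2017).

\bibitem{DFG} R. Douc, G. Fort and A. Guillin, Subgeometric rates of convergence of $f$-ergodic strong Markov processes, \emph{Stochastic Process. Appl.} 119 (2009).

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017).

\bibitem{LMK} B. Lods and M. Mokhtar-Kharroubi, Convergence to equilibrium for linear spatially homogeneous Boltzmann equation with hard and soft potentials: a semigroup approach in $L^1$-spaces, arXiv:1510.02361.

\bibitem{MS} C. Mouhot and R. M. Strain, Spectral gap and coercivity estimates for linearized Boltzmann collision operators without angular cutoff, \emph{J. Math. Pures Appl.} 87 (2007).

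\bibitem{Sim} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, \emph{J. Funct. Anal.} 28 (1978).

\end{thebibliography}

\end{document}
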